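\documentclass[a4paper,11pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Time}{\mathcal{T}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\rm TV}}
\newcommand{\Expec}[2]{\mathbf{E}_{#1}\left[#2\right]}

\begin{document}

\title{A Short Proof of Metastability for\\ Asymptotically Well-Behaved Potential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Logit dynamics models players whose choices are affected by noise. It may need exponential time to approach its stationary distribution, so one asks whether it settles much earlier into a \emph{metastable} distribution, one that hardly changes for a super-polynomial number of steps. Ferraioli and Ventre proved that this happens in polynomial time, from every starting profile, in every asymptotically well-behaved potential game whose players are not too rational.

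We give a self-contained proof of their theorem in about a page. The probability of an event can keep growing noticeably only from starting profiles that form a set without bottlenecks, and on such a set Cheeger's inequality makes the excess growth die out geometrically. The proof needs no partition of the profile space, no restricted chains and no hitting times.
\end{abstract}

\section{Introduction}
Real players make mistakes. In the logit dynamics of Blume~\cite{blume}, one player at a time revises her strategy at random, and a rationality level $\beta$ determines how strongly she favors the strategies that pay more. The resulting Markov chain has a unique stationary distribution, but the time needed to get near it can be exponential in the number $n$ of players~\cite{afppp}. In that case the stationary distribution says little about what an observer will see.

Auletta et al.~\cite{afpp} proposed to describe the earlier phase by means of metastable distributions, and found such distributions for several coordination games. Ferraioli and Ventre~\cite{fv,fvj} then obtained a general result for potential games. Under a regularity condition on the way the game depends on $n$, and an upper bound on $\beta$, the dynamics reaches in polynomial time a distribution that is stable for super-polynomial time, wherever it starts. The purpose of this paper is to show that their theorem has a very short proof.

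\paragraph{Our contribution.}
We prove the main theorem of~\cite{fv} (Theorem~5.1 there, Theorem~\ref{thm:main} here) under its original hypotheses and for every accuracy $\varepsilon>0$.

The original proof finds out where the dynamics goes. An algorithm extracts minimal sets that are hard to leave. The chain restricted to each of them is shown to mix rapidly, and is coupled with the unrestricted chain. Upper and lower bounds on hitting times show that each set has a non-empty core and that the cores are reached quickly. Finally, these estimates are combined.

We only bound how far the distribution moves in one step. In a well-behaved game every set of profiles has bottleneck ratio at least $a$ or at most $b$, with $1/a$ polynomial and $1/b$ super-polynomial. We show that such a gap implies
\[
\tv{P^{t+1}(\x,\cdot)-P^t(\x,\cdot)}\le b+\frac{e^{-a^2t/4}}{\sqrt{\pi(\x)}},
\]
where $P$ is the transition matrix and $\pi$ the stationary distribution. The theorem follows by the triangle inequality. The only tool is the classical Cheeger argument, which is also one of the ingredients of~\cite{fv}. It amounts to one application of the Cauchy--Schwarz inequality, and we include it.

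The proof in~\cite{fv} also shows that the metastable distributions can be chosen to be mixtures of conditioned stationary distributions. This is not part of the theorem, but we recover it by the same method in Appendix~\ref{sec:shape}.

\paragraph{Related works.}
The closest works are~\cite{fv} and its journal version~\cite{fvj}, which is also based on partitioning the chain. We know of no other proof of the theorem. The definitions below come from~\cite{afpp,fv}, and the observation that well-behaved games have a gap (Lemma~\ref{lem:gap}) is from~\cite{fv}.

Cheeger's inequality for Markov chains is due to Lawler and Sokal~\cite{ls} and to Sinclair and Jerrum~\cite{sj}. Goel, Montenegro and Tetali~\cite[Section~2]{gmt} give the form for functions with restricted support and, following Grigor'yan, apply it to truncations of the density in order to bound mixing times. Tracking the norm of the part of a function above a threshold is also the idea of Stampacchia's proof of the maximum principle; see~\cite[Chapter~10]{brezis}. Inequality~\eqref{eq:psd} below expresses the known fact that the logit dynamics of a potential game has no negative eigenvalues~\cite{afppp,dgu}. Inequality~\eqref{eq:flow} is the computation behind the bottleneck lower bound on the mixing time~\cite[Chapter~7]{lpw}, and is used for metastability in~\cite{afpp}. What we add is the choice of what to truncate: the \emph{one-step increment} of a probability, at the lower edge of the gap.

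Liu et al.~\cite{lmrrw} show that every reversible chain quickly becomes \emph{locally stationary}. They need no gap, but their bound after polynomial time is only inverse polynomial, which does not give super-polynomial stability. Andersen and Peres~\cite{ap} show that the volume-biased evolving set process of a lazy walk soon meets a set of small bottleneck ratio. Together with the coupling of Diaconis and Fill~\cite{df}, this suggests another route to statements like that of Appendix~\ref{sec:shape}. We do not use these results.

\section{Preliminary definitions}
In an $n$-player game, player $i$ has a finite strategy set $S_i$ and a utility function $u_i$ defined on the set of profiles $S=S_1\times\dots\times S_n$. The profile obtained from $\x$ when player $i$ switches to $s$ is written $(\x_{-i},s)$. The game is a \emph{potential game}~\cite{ms} with potential $\Phi\colon S\to\mathbb{R}$ if, for each $i$, the sum $u_i(\x)+\Phi(\x)$ does not depend on $x_i$. We set $m=\max_i|S_i|$, and we let $\Delta$ be the largest change of $\Phi$ that a switch of one player can cause. For $L\subseteq S$ we write $\overline L=S\setminus L$.

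\subsection{Logit dynamics}
A step of the logit dynamics with rationality level $\beta\ge0$ picks a uniformly random player $i$ and moves from $\x$ to $(\x_{-i},s)$ with probability proportional to $e^{\beta u_i(\x_{-i},s)}$. For a potential game, let $\pi$ be the probability distribution on $S$ proportional to $e^{-\beta\Phi}$. The transition matrix is then $P=\frac1n\sum_iP_i$, where
\[
P_i(\x,\y)=\frac{\pi(\y)}{\sum_{s\in S_i}\pi(\x_{-i},s)}\quad\text{if }\y_{-i}=\x_{-i},
\]
and $P_i(\x,\y)=0$ otherwise. Any two profiles are at most $n$ switches apart and $|S|\le m^n$, so
\begin{equation}\label{eq:pimin}
\log\frac1{\pi(\x)}\le n(\log m+\beta\Delta)\qquad\text{for all }\x\in S.
\end{equation}

For real functions on $S$ we put $\langle f,g\rangle=\sum_\x\pi(\x)f(\x)g(\x)$ and $\|f\|^2=\langle f,f\rangle$. Since $\pi(\x)P_i(\x,\y)$ is symmetric in $\x,\y$ and $P_i^2=P_i$, we have $\|P_if\|^2=\langle f,P_if\rangle$. By convexity,
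\begin{equation}\label{eq:psd}
\|Pf\|^2\le\frac1n\sum_i\|P_if\|^2=\langle f,Pf\rangle .
\end{equation}

\subsection{Convergence of Markov chains}
\paragraph{Total variation.}
The distance between two distributions on $S$ is $\tv{\mu-\nu}=\max_{A\subseteq S}\,(\mu(A)-\nu(A))$.

\paragraph{Bottleneck ratio.}
Let $Q(\x,\y)=\pi(\x)P(\x,\y)$. This is a symmetric distribution on $S\times S$ whose two marginals equal $\pi$; in particular $\pi$ is stationary. For non-empty $L\subseteq S$, we denote by $\pi_L$ the distribution $\pi$ conditioned on $L$. The \emph{bottleneck ratio} of $L$ is
\[
B(L)=\frac{Q(L,\overline L)}{\pi(L)},\qquad\text{where}\quad Q(L,\overline L)=\sum_{\x\in L,\ \y\notin L}Q(\x,\y).
\]

\section{Metastability}
\begin{definition}[\cite{afpp}]
A distribution $\mu$ is \emph{$(\varepsilon,\Time)$-metastable} if $\tv{\mu P^s-\mu}\le\varepsilon$ for all integers $0\le s\le\Time$. Its \emph{pseudo-mixing time} from $\x$, at accuracy $\varepsilon$, is the least $t$ with $\tv{P^t(\x,\cdot)-\mu}\le\varepsilon$.
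\end{definition}

\subsection{Asymptotic metastability}
In asymptotic statements $\G$ is a sequence of games, one for each $n$, and $m$, $\Delta$ and $\beta$ may depend on $n$. We keep the standing assumption of~\cite{fv} that $\log m(n)$ is at most polynomial. A function is \emph{super-polynomial} if it eventually exceeds every polynomial (see also Remark~\ref{rem:convention}).

\begin{definition}[\cite{fv}]\label{def:asym}
$\G$ is \emph{asymptotically metastable} for $\beta$, at accuracy $\varepsilon$, if there are a polynomial $p_\star$ and a super-polynomial $q_\star$ with the following property. For all large $n$ and every profile $\x$, some $(\varepsilon,q_\star(n))$-metastable distribution has pseudo-mixing time at most $p_\star(n)$ from $\x$, at accuracy $\varepsilon$.
\end{definition}

\section{Metastability and bottleneck gaps}
In this section the potential game, the number of players and $\beta$ are fixed.

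\begin{definition}
Let $a>0$ and $b\ge0$. The logit dynamics has an \emph{$(a,b)$-gap} if every non-empty $L\subseteq S$ satisfies $B(L)\ge a$ or $B(L)\le b$.
\end{definition}

\begin{theorem}\label{thm:drift}
If the logit dynamics of a potential game has an $(a,b)$-gap, then for every profile $\x$ and every integer $t\ge0$,
\[
\tv{P^{t+1}(\x,\cdot)-P^t(\x,\cdot)}\le b+\frac{e^{-a^2t/4}}{\sqrt{\pi(\x)}} .
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:drift}}
The idea is as follows. Fix an event, and look at the starting profiles from which its probability grows by more than $b$ between times $t$ and $t+1$. Every set of such profiles has bottleneck ratio larger than $b$, and therefore at least $a$. So the growth in excess of $b$ is supported on a set without bottlenecks. The following form of Cheeger's inequality says that $P$ contracts such functions.

\begin{lemma}\label{lem:cheeger}
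Let $v\colon S\to[0,\infty)$ and $a>0$, and suppose that $B(L)\ge a$ for every non-empty $L\subseteq\{v>0\}$. Then $\|Pv\|\le e^{-a^2/4}\|v\|$.
\end{lemma}
\begin{proof}
We may assume $\|v\|=1$. Put $r=\langle v,Pv\rangle$, so that $\sum_{\x,\y}Q(\x,\y)(v(\x)\pm v(\y))^2=2\pm2r$. For $s\ge0$ let $L_s=\{v^2>s\}$. By the hypothesis, the symmetry of $Q$ and the Cauchy--Schwarz inequality,
\begin{align*}
a=a\int_0^\infty\pi(L_s)\,ds\le\int_0^\infty Q(L_s,\overline{L_s})\,ds
&=\frac12\sum_{\x,\y}Q(\x,\y)\left|v(\x)^2-v(\y)^2\right|\\
&\le\frac12\sqrt{(2-2r)(2+2r)}=\sqrt{1-r^2}.
\end{align*}
Hence, by~\eqref{eq:psd}, $\|Pv\|^4\le r^2\le1-a^2\le e^{-a^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
For every $f\colon S\to[0,1]$ and every non-empty $L\subseteq S$,
\begin{equation}\label{eq:flow}
\Expec{\pi_L}{Pf-f}=\frac1{\pi(L)}\sum_{\x\in L,\ \y\in S}Q(\x,\y)\bigl(f(\y)-f(\x)\bigr)\le B(L),
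\end{equation}
because the terms with $\y\in L$ cancel by symmetry. Now fix $A\subseteq S$ and define
\[
g_t(\x)=P^{t+1}(\x,A)-P^t(\x,A),\qquad v_t=\max\{g_t-b,\,0\}.
\]
If $L\subseteq\{v_t>0\}$ is non-empty, then~\eqref{eq:flow} with $f=P^t(\cdot,A)$ gives $B(L)\ge\Expec{\pi_L}{g_t}>b$, and the gap forces $B(L)\ge a$. Thus Lemma~\ref{lem:cheeger} applies to $v_t$.

Moreover, $g_{t+1}-b=P(g_t-b)\le Pv_t$ and $Pv_t\ge0$, so $0\le v_{t+1}\le Pv_t$ pointwise. Therefore
\[
\|v_{t+1}\|\le\|Pv_t\|\le e^{-a^2/4}\|v_t\| .
\]
Since $0\le v_0\le1$, we obtain
\[
g_t(\x)-b\le v_t(\x)\le\frac{\|v_t\|}{\sqrt{\pi(\x)}}\le\frac{e^{-a^2t/4}}{\sqrt{\pi(\x)}} .
\]
Taking the maximum over $A$ completes the proof.
\end{proof}

\section{Asymptotically well-behaved potential games}
Ferraioli and Ventre consider games in which the bottleneck ratios for every $n$ are modeled on those for one fixed number of players.

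\begin{definition}[\cite{fv}]\label{def:awb}
A potential game $\G$, with rationality level $\beta$, is \emph{asymptotically well-behaved} if there are an integer $n_0$ and functions $F_L$, one for each non-empty set $L$ of $n_0$-player profiles, such that the following holds. For every $n\ge n_0$ and every non-empty set $L'$ of $n$-player profiles, some $L$ satisfies $B(L)=\Theta(F_L(n_0))$ and $B(L')=\Theta(F_L(n))$.
\end{definition}

We read the definition as it is read in~\cite[Lemma~5.1]{fv}. The implicit constants are uniform, so that $F_L(n)/C\le B(L')\le C\,F_L(n)$ for a single constant $C$. Each function $1/F_L$ is either at most polynomial or super-polynomial, where $1/0=\infty$.

\begin{theorem}[{\cite[Theorem~5.1]{fv}}]\label{thm:main}
Let $\G$ be an asymptotically well-behaved potential game, let $\rho$ be at most polynomial, and suppose that $\beta\le\rho(n)/\Delta(n)$. Then $\G$ is asymptotically metastable for $\beta$, at every accuracy $\varepsilon>0$.
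\end{theorem}

The statement in~\cite{fv} also assumes a lower bound $\beta\ge\beta_0$, which excludes rapidly mixing chains. We do not need it.

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to check that there is a gap and to choose the time.

\begin{lemma}\label{lem:gap}
There are a polynomial $p$ and a super-polynomial $q$, with $q(n)\le e^n$, such that the logit dynamics for $\G$ has a $(1/p(n),1/q(n))$-gap for all large $n$.
\end{lemma}
\begin{proof}
There are finitely many functions $F_L$. Let $p\ge1$ be a polynomial that eventually bounds all those functions $C/F_L$ that are at most polynomial. Let $q(n)$ be the minimum of $e^n$ and of $1/(C\,F_L(n))$ over the remaining $L$. Then $q$ is super-polynomial. A set $L'$ associated with an $L$ of the first kind has $B(L')\ge1/p(n)$, and any other has $B(L')\le1/q(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
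Take $p$ and $q$ from Lemma~\ref{lem:gap}, and let
\[
T=\left\lceil 2n\,p(n)^2\bigl(\log m(n)+\rho(n)+2\bigr)\right\rceil,
\]
which is at most polynomial. Let $n$ be large and let $\x$ be any profile. By Theorem~\ref{thm:drift} and~\eqref{eq:pimin}, for all $t\ge T$,
\[
\tv{P^{t+1}(\x,\cdot)-P^t(\x,\cdot)}\le\frac1{q(n)}+e^{-n}\le\frac2{q(n)} .
\]
Set $\mu_\x=P^T(\x,\cdot)$. The triangle inequality gives $\tv{\mu_\x P^s-\mu_\x}\le2s/q(n)$ for all $s\ge0$. So $\mu_\x$ is $(\varepsilon,\varepsilon q(n)/2)$-metastable, and its pseudo-mixing time from $\x$ is at most $T$.
\end{proof}

\begin{remark}\label{rem:convention}
One may instead take ``super-polynomial'' to mean only ``not at most polynomial'', so that every function belongs to one of the two classes. Theorem~\ref{thm:main} holds in this sense too. By compactness there is an infinite set $I$ of values of $n$ along which each of the finitely many sequences $\log(1/F_L(n))/\log n$ converges in $[-\infty,\infty]$. The proof of Lemma~\ref{lem:gap} applies along $I$. For $n\notin I$ put $q(n)=1$, so that the gap holds trivially. Then no polynomial bounds $q$, and the rest of the proof is unchanged.
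\end{remark}

\section{Conclusions and open problems}
The metastability of well-behaved potential games follows from one estimate on consecutive steps of the dynamics. The estimate holds for every $\beta$; the upper bound on $\beta$ serves only to make $\log(1/\pi(\x))$ polynomial. We have not reproved the other results of~\cite{fv}, such as the existence of a partition with rapidly mixing restrictions or the analysis of specific games.

The proof of Theorem~\ref{thm:drift} uses the game only through the symmetry of $Q$ and inequality~\eqref{eq:psd}. It therefore applies to every finite irreducible reversible chain without negative eigenvalues. Games without a potential need not have these properties, and we leave open whether a gap suffices for the metastability of their logit dynamics.

\appendix

\section{The shape of the metastable distributions}\label{sec:shape}
This appendix is not needed for Theorem~\ref{thm:main}. We show that the dynamics approaches a mixture of distributions $\pi_L$ with small $B(L)$, as in~\cite{fv}, and that it is enough to have the gap for sets of probability at most $1/2$. We use the minimax theorem~\cite{vn}: for a bilinear function on a product of two non-empty polytopes, the maximum over one factor and the minimum over the other can be exchanged.

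Let $K$ be the convex hull of $\{\pi_L\colon B(L)\le b\}$. It contains $\pi$, because $B(S)=0$.

\begin{prop}\label{prop:shape}
Let $a>0$ and $b\ge0$, and suppose that every non-empty $L$ with $\pi(L)\le1/2$ satisfies $B(L)\ge a$ or $B(L)\le b$. Then every $\nu\in K$ is $(b\Time,\Time)$-metastable for all $\Time\ge0$. Moreover, for every profile $\x$, integer $t\ge0$ and $0<\eta\le1$, there is $\nu\in K$ with
\[
\tv{P^t(\x,\cdot)-\nu}\le\delta:=\eta+tb+\frac{e^{-\eta^2a^2t/4}}{\sqrt{\pi(\x)}} .
\]
\end{prop}
\begin{proof}
Let $f\colon S\to[0,1]$. Adding up~\eqref{eq:flow} for $f,Pf,\dots,P^{s-1}f$ gives
\begin{equation}\label{eq:sum}
\Expec{\pi_L}{P^sf}\le\Expec{\pi_L}{f}+sB(L).
\end{equation}
The first claim follows by taking indicator functions and convex combinations.

For the second, put $c=\max_{\nu\in K}\Expec{\nu}{f}+\eta+tb$. We show that $\Expec{\pi_L}{P^sf}\le c$ whenever $s\le t$ and $B(L)<\eta a$. If $B(L)\le b$, this follows from~\eqref{eq:sum}. Otherwise $b<B(L)<a$, so $L\ne S$ and $\pi(L)>1/2$. Then $B(\overline L)\ge B(L)>b$, whence $B(\overline L)\ge a$ and
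\[
\tv{\pi_L-\pi}=\pi(\overline L)\le\frac{Q(L,\overline L)}{a}<\eta .
\]
Thus $\Expec{\pi_L}{P^sf}\le\Expec{\pi}{P^sf}+\eta=\Expec{\pi}{f}+\eta\le c$ in this case too.

Let $w_s=\max\{P^sf-c,0\}$. By what we have just shown, for $s\le t$ every non-empty subset of $\{w_s>0\}$ has bottleneck ratio at least $\eta a$. As before, $0\le w_{s+1}\le Pw_s$ and $\|w_0\|\le1$, so Lemma~\ref{lem:cheeger} gives $\|w_t\|\le e^{-\eta^2a^2t/4}$. Evaluating at $\x$, we get
\[
\min_{\nu\in K}\bigl((P^tf)(\x)-\Expec{\nu}{f}\bigr)\le\delta\qquad\text{for every }f\colon S\to[0,1].
\]
By the minimax theorem a single $\nu\in K$ works for all $f$, and hence $\tv{P^t(\x,\cdot)-\nu}\le\delta$.
\end{proof}

In the setting of Theorem~\ref{thm:main}, with $\varepsilon\le1$, take $a=1/p(n)$, $b=1/q(n)$, $\eta=\varepsilon/2$ and $t=\lceil T/\eta^2\rceil$. Then $\delta\le\varepsilon/2+t/q(n)+e^{-n}\le\varepsilon$ for large $n$. So, from every profile, the dynamics comes within $\varepsilon$ of an $(\varepsilon,\varepsilon q(n))$-metastable member of $K$ in polynomial time.

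\end{document}
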